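\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, times, enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[proposition]{Definition}
\newtheorem{rmk}[proposition]{Remark}
\newtheorem{ex}[proposition]{Example}

\newcommand{\tn}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pl}[1]{\mathcal{P}(#1)}
\newcommand{\SL}{\mathrm{SupLat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\dn}{{\downarrow}}
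\newcommand{\tl}{\triangleleft}

\allowdisplaybreaks
\begin{document}

\title{Co-quasitriangular Hopf and Coquasi-Hopf Algebras in $\SL$ via Skew Braces and Crossed Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghobadi attached a skew brace, called the remnant, to each co-quasitriangular Hopf algebra in the category $\SL$ of complete lattices, and showed that all skew braces occur. We strengthen this to an equivalence of categories: such a Hopf algebra is the same thing as a skew brace, a crossed module from its additive group to a localic group, and a lift of its $\lambda$-action to that group. The crossed module is a complete invariant of the twist class. We then remove associativity. The comodules of any co-quasitriangular coquasi-Hopf algebra in $\SL$ form the braided category of a crossed module. A finite algebra of this kind is always a twist of a Hopf algebra, and an infinite one need not be. As applications, we find the smallest Hopf algebra with a given finite skew brace as remnant, and compute the FRT Hopf algebra of every non-degenerate set-theoretical solution of the Yang-Baxter equation.
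\end{abstract}

\begin{footnotesize}2020\textit{ Mathematics Subject Classification}: 16T25, 18M15, 16T05, 06F07\end{footnotesize}

\section{Introduction}

A bijection $r:X\times X\to X\times X$ is a set-theoretical solution of the Yang-Baxter equation (YBE), in its braid form, if
$$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.$$
The study of these maps was suggested by Drinfeld \cite{Dr}. The non-degenerate ones are governed by groups with braiding operators \cite{LYZ3} or, equivalently, by skew braces \cite{GV}. For linear solutions that role belongs to co-quasitriangular Hopf algebras. Ghobadi \cite{G1} joined the two theories by working in the category $\SL$ of complete lattices and join-preserving maps. He proved that a co-quasitriangular Hopf algebra in $\SL$ has a skew brace as its \emph{remnant}, and that FRT reconstruction realises every skew brace in this way.

The remnant loses information, and three questions remain: \textbf{(a)} which Hopf algebras have a given remnant, \textbf{(b)} how much of the picture depends on the product being associative, and \textbf{(c)} what the FRT algebras, given in \cite{G1} by generators and relations, actually are.

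We answer (a) in Theorem \ref{TMain}. The category of all co-quasitriangular Hopf algebras in $\SL$ is equivalent to a category of diagrams
$$(B,\star)\xrightarrow{\ \partial\ }L\xleftarrow{\ \eta\ }(B,\cdot),$$
where $B$ is a skew brace, $L$ is a localic group, $\partial$ is a crossed module and $\eta$ lifts the $\lambda$-action. The remnant is $B$. Nothing is assumed about the underlying lattice. It follows, Corollary \ref{CFibre}, that a finite skew brace has a unique smallest realisation, with exactly $2^{|B||P|}$ elements, where $P=\mathrm{Inn}(B,\star)\lambda(B)$.

For (b) we pass to coquasi-Hopf algebras, where the construction of the remnant group is no longer available. Theorem \ref{TQuasi} shows that the crossed module survives: the comodules of every co-quasitriangular coquasi-Hopf algebra in $\SL$ form the braided category of a canonical crossed module. For Hopf algebras, and for finite coquasi-Hopf algebras, this crossed module determines the algebra up to twist. One might expect every co-quasitriangular coquasi-Hopf algebra to be a twist of a Hopf algebra, but Example \ref{ECounter} shows that this is false.

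For (c), Theorem \ref{TFRT} identifies the FRT algebra of a solution $(X,r)$ with the diagram in which $B$ is the universal skew brace and $L$ is the automorphism group of the derived rack.

Apart from \cite{G1}, the closest work is that of Lu, Yan and Zhu. They classified finite-dimensional Hopf algebras with positive bases by group factorisations \cite{LYZ1}, described their positive quasitriangular structures by pairs of homomorphisms, and twisted these to a normal form \cite[Theorems 1--4]{LYZ2}. As explained in \cite[Section 4.1]{G1}, this covers Hopf algebras on power sets. For those, the description of objects in Theorem \ref{TMain} is a reformulation of their results, and our twist \eqref{EF} is modelled on theirs. Ghobadi \cite{G2} later described co-twists on power sets and proved that the additive group classifies skew braces up to set-theoretical twist. Theorem \ref{TQuasi}(II) is the corresponding statement for the Hopf algebras themselves. Localic groups appear as Hopf algebras in $\SL$ in \cite{JT,DS}. Over a field, the braided category of a finite crossed module is studied in \cite{Ba} and its cocycle deformations in \cite{Na}. The plan of Section \ref{SQuasi}, to pass to modules over a commutative algebra, is that of de-equivariantisation \cite{DGNO}. What is particular to $\SL$ is that the resulting category is always generated by invertible objects.

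\section{Preliminaries}

\textbf{Notation.} All lattices are complete, with bottom $0$ and top $\top$, and maps between them preserve joins. The unit of $\SL$ is $\two=\{0,1\}$. The map $\nu:M\to\two$ sends every non-zero element to $1$; it exhibits $\two$ as a retract of any $M\neq0$. We write $\dn a=\{x\mid x\le a\}$, and $\oplus$ for products of lattices, which are also coproducts. Sweedler's notation carries an implicit join, $*$ is convolution, and comodules are left comodules. Endomorphisms $p,p'$ are \emph{complementary} if $p\vee p'=\id$ and $pp'=p'p=0$. They are then idempotent and determine each other.

We use some standard facts whose proofs are formal and valid in any symmetric monoidal category in which idempotents split. These are the fundamental theorem of Hopf modules, the smash coproduct, twisting by a $2$-cocycle, the existence of an antipode when $x\tn y\mapsto xy_{(1)}\tn y_{(2)}$ is invertible, and the invertibility of the antipode of a co-quasitriangular Hopf algebra. Our general reference is \cite{Ma}.

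\subsection{Tensor Products and Localic Groups}

A \emph{bi-ideal} is a down-closed subset of $M\times M'$ which is closed under joins, including the empty one, in each variable separately. The map $w\mapsto\{(a,b)\mid a\tn b\le w\}$ is an order isomorphism from $M\tn M'$ onto the set of bi-ideals; see \cite[Chapter I]{JT}. We call $a\tn b$ a \emph{rectangle} with sides $a,b$. Its bi-ideal consists of $\dn a\times\dn b$ and the pairs with a zero entry. Thus every element is a join of rectangles, a rectangle with non-zero sides is non-zero, meets of rectangles are computed side by side, and $\dn a\tn\dn b=\dn(a\tn b)$.

A \emph{localic group} $L$ is given by a Hopf algebra $\Oo(L)$ in $\SL$ whose product is the meet, so that $\Oo(L)$ is a frame. For a frame $T$, the frame maps $\Oo(L)\to T$ form a group $L(T)$, with the convention $kl=l*k$. The \emph{points} of $L$ are the elements of $L(\two)$. When we write $l\in L$, we mean $l\in L(T)$ for an arbitrary frame $T$.

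An action of $L$ on a set $X$ is given by elements $u_{y,x}\in\Oo(L)$, read as $\{l\mid l(x)=y\}$, which for fixed $x$ are disjoint with join $\top$, subject to the usual action laws. The frame $T$ is the product of the frames $\dn l(u_{y,x})$, $y\in X$, and over each of them $l(x)$ is an actual element of $X$. We may therefore compute with $l(x)$ as with an element of $X$. If $X$ is an algebraic structure, $\Aut(X)$ denotes its localic automorphism group \cite{Wr}, so that homomorphisms $L\to\Aut(X)$ are the actions of $L$ by automorphisms. Its points are the ordinary automorphisms, and for finite $X$ it is the ordinary finite group.

\subsection{Skew Braces and Crossed Modules}

A \emph{skew brace} is a set $B$ with group laws $\cdot$ and $\star$ such that $a\cdot b=a\star\lambda_a(b)$ for a homomorphism $\lambda$ from $(B,\cdot)$ to the automorphisms of $(B,\star)$ \cite{GV}. We write $e$ for the common unit and $a^\star$ for the $\star$-inverse. The braiding operator of $B$ is
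\begin{equation}\label{Er}
r(a,b)=\big(c,\ \lambda_c^{-1}(c^\star\star a\star c)\big),\qquad c=\lambda_a(b).
\end{equation}

\begin{defi}
A \emph{crossed module} $(N,L,\partial)$ consists of a discrete group $(N,\star)$, a localic group $L$ acting on it by automorphisms, and a homomorphism $\partial:N\to L(\two)$ such that
$$\partial(l(a))=l\,\partial(a)\,l^{-1},\qquad \partial(a)(b)=a\star b\star a^\star\qquad(l\in L,\ a,b\in N).$$
A \emph{crossed skew brace} $(B,L)$ consists of a skew brace $B$, a crossed module $((B,\star),L,\partial)$ and a homomorphism $\eta:(B,\cdot)\to L(\two)$ such that $\eta(a)$ acts as $\lambda_a$. A morphism $(B,L)\to(B',L')$ consists of a skew brace morphism $\alpha:B\to B'$ and a homomorphism $\beta:L'\to L$ such that
\begin{equation}\label{EMor}
\alpha\big(\beta(l)(a)\big)=l(\alpha(a)),\qquad\partial=\beta\partial'\alpha,\qquad\eta=\beta\eta'\alpha .
\end{equation}
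\end{defi}

\subsection{Coquasi-Hopf Algebras, Twists and Remnants}\label{SPreHopf}

A \emph{coquasi-bialgebra} is a coalgebra $\Hh$ with a unital, possibly non-associative, product $m$, such that $m$ and the unit are coalgebra maps. It comes with a convolution-invertible $\Phi:\Hh^{\tn3}\to\two$ for which
$$x\tn(y\tn z)\longmapsto\Phi(x_{(-1)},y_{(-1)},z_{(-1)})\,(x_{(0)}\tn y_{(0)})\tn z_{(0)}$$
is an associativity constraint on comodules. We require $\Phi$ to be \emph{normalised}, that is, equal to the counit whenever one argument is $1$. We call $\Hh$ a \emph{coquasi-Hopf algebra} if it has a preantipode in the sense of \cite{AP}. This is a map $S:\Hh\to\Hh$ with
\begin{align}
S(x_{(1)})_{(1)}\,x_{(2)}\tn S(x_{(1)})_{(2)}&=1\tn S(x),\label{EP1}\\
S(x_{(2)})_{(1)}\tn x_{(1)}\,S(x_{(2)})_{(2)}&=S(x)\tn1,\label{EP2}\\
\Phi(x_{(1)},S(x_{(2)}),x_{(3)})&=\ep(x).\label{EP3}
\end{align}
This includes Hopf algebras and the dual quasi-Hopf algebras of \cite{Ma}; see \cite[Theorem 3.10]{AP}.

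A \emph{co-quasitriangular structure} is a map $\Rr:\Hh\tn\Hh\to\two$ for which $x\tn y\mapsto\Rr(x_{(-1)},y_{(-1)})\,y_{(0)}\tn x_{(0)}$ is a braiding on comodules. It is normalised and convolution-invertible. Two such algebras are \emph{twist equivalent} if their comodule categories admit a braided monoidal equivalence which commutes, up to isomorphism of plain functors, with the forgetful functors. Equivalently, they can be identified as coalgebras with unit in such a way that $m,\Phi,\Rr$ differ by conjugation with a normalised invertible $F:\Hh\tn\Hh\to\two$.

We use reconstruction \cite[Section 9.4]{Ma} in the following form. Let $\Hh$ be a coalgebra whose comodules carry a braided monoidal structure, and let $\Omega$ be the forgetful functor. Then a natural isomorphism $\Omega(M)\tn\Omega(M')\cong\Omega(M\tn M')$ compatible with units makes $\Hh$ a co-quasitriangular coquasi-bialgebra. If $\Omega$ is thereby strong monoidal, then $\Hh$ is a bialgebra. The usual proof applies in $\SL$, because the coaction embeds each comodule in a cofree one by a map which is split in $\SL$.

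Now let $\Hh$ be a Hopf algebra. By \cite[Lemmas 3.5 and 3.6]{G1}, its quotient by $\ep^{-1}(0)$ is a group algebra $\Pl G$, and the projection $\pi$ is a Hopf algebra map. The group $G$ is the remnant. For $a\in G$, define $\ep_a:\Hh\to\two$ by $\ep_a(x)=1$ iff $a\in\pi(x)$. Every functional $f\le\ep$ factors through $\pi$, so it is a join of some of the $\ep_a$. Given $\Rr$, the braiding operator on $G$ is the map induced by
$$\Gamma(x\tn y)=\Rr(x_{(1)},y_{(1)})\,y_{(2)}\tn x_{(2)}\,\Rr^{-1}(x_{(3)},y_{(3)}),$$
see \cite[Theorem 4.2]{G1}.

\section{The Elements Below the Unit}

In this section, $\Hh$ is any coquasi-Hopf algebra in $\SL$ and $K=\dn1$. We show that $K$ is a localic group and a direct summand of the coalgebra $\Hh$.

\begin{lemma}\label{LK}
Every normalised invertible functional on $\Hh^{\tn n}$, $n\geq2$, restricts to the counit on $K^{\tn n}$. Moreover, $K=\Oo(L)$ for a localic group $L$, and
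\begin{equation}\label{EInt}
\nu(u_{(1)})u_{(2)}=\nu(u)1=u_{(1)}\nu(u_{(2)})\qquad(u\in K).
\end{equation}
\end{lemma}
\begin{proof}
The lattice $K$ is closed under products, and is a subcoalgebra because $\dn(1\tn1)=K\tn K$. Let $F$ be as stated. Replacing first one argument and then another by $1$ shows that $F\le\ep$ on $K^{\tn n}$. The same holds for $F^{-1}$, so there $\ep=F*F^{-1}\le F\le\ep$. In particular, $K$ is a bialgebra. Equations \eqref{EP1} and \eqref{EP3} at $x=1$ give $S(1)=1$, so $S(K)\subseteq K$. By \eqref{EP3} we have $\ep S=\ep$ on $K$, and then \eqref{EP1} and \eqref{EP2} show that $S$ is an antipode for $K$.

For $u\in K$ we have $u\tn1=u_{(1)}\tn S(u_{(2)})u_{(3)}\le u_{(1)}\tn\nu(u_{(2)})u_{(3)}$. Applying $\nu\tn\id$ and using $\nu*\nu\le\nu$ gives $\nu(u)1\le\nu(u_{(1)})u_{(2)}$. The reverse inequality is clear, and the other half of \eqref{EInt} is symmetric.

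Finally, $u$ is the join of the elements $a$ for which there is a rectangle $a\tn b\le\Delta(u)$ with $\ep(b)=1$. For such a rectangle, $aS(b_{(1)})\tn b_{(2)}$ lies below $u_{(1)}S(u_{(2)})\tn u_{(3)}=1\tn u$. It also lies below $u\tn1$, hence below $u\tn u$. Multiplying gives $a\le u^2$, so $u\le u^2$. Therefore $u\wedge v\le(u\wedge v)^2\le uv\le u\wedge v$ for all $u,v\in K$.
\end{proof}

\begin{lemma}\label{Lp}
The map $p(x)=x\wedge1$ preserves joins and has a complement $p'$. The functionals $\varphi=\ep p$ and $\varphi'=\ep p'$ satisfy
$$\varphi*\id=p=\id*\varphi,\qquad\varphi'*\id=p'=\id*\varphi',$$
and $\varphi(ux)=\ep(u)\varphi(x)$ for $u\in K$, $x\in\Hh$.
\end{lemma}
\begin{proof}
Applying counits to \eqref{EP1} and \eqref{EP2} shows that $S(x_{(1)})x_{(2)}\le1$ and $x_{(1)}S(x_{(2)})\le1$. Let $0\ne a\tn b\le\Delta(\top)$. If $b\wedge1\neq0$, apply $x\tn y\mapsto xS(y_{(1)})\nu(y_{(2)})$ to $a\tn(b\wedge1)\le\Delta(\top)$. By \eqref{EInt} the result is $a\le1$. Symmetrically, $a\wedge1\ne0$ implies $b\le1$. So the rectangle is either \emph{inner}, meaning $a,b\le1$, or \emph{outer}, meaning $a\wedge1=b\wedge1=0$, and either of its sides decides which.

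Hence, for $w\le\Delta(\top)$, the inner rectangles below $w$ form a bi-ideal once the zero rectangles are added, and so do the outer ones. Denote the corresponding elements by $w^{\rm in}$ and $w^{\rm out}$. Given a family $w_i\le\Delta(\top)$, the union of the bi-ideals of $\bigvee w_i^{\rm in}$ and $\bigvee w_i^{\rm out}$ is a bi-ideal, since inner and outer rectangles never share a side. It is therefore the bi-ideal of $\bigvee w_i$. This shows that $w\mapsto w^{\rm in}$ and $w\mapsto w^{\rm out}$ preserve joins.

The map $x\mapsto(\id\tn\ep)(\Delta(x)^{\rm in})$ is bounded by $x\wedge1$ and fixes $K$, so it equals $p$. Put $p'(x)=(\id\tn\ep)(\Delta(x)^{\rm out})$. Then $p\vee p'=\id$ and $p'p=0$. Also $pp'=0$, because $p$ preserves joins and kills the sides of outer rectangles. Using $\ep\tn\id$ instead gives the same $p$, and hence the same complement $p'$. Now $\varphi$ equals $\ep$ on the sides of inner rectangles and vanishes on those of outer ones, and for $\varphi'$ it is the other way round. The convolution formulas follow. Lastly, $\varphi(ux)$ is at most $\varphi(x)$ and at most $\ep(u)$, and it is at least $\ep(u(x\wedge1))=\ep(u)\varphi(x)$.
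\end{proof}

\section{Co-quasitriangular Hopf Algebras and Crossed Skew Braces}

In this section, we build a co-quasitriangular Hopf algebra from each crossed skew brace and prove that there are no others.

\textbf{Notation.} We compute with functionals $\Hh^{\tn n}\to T$, where $T$ is a frame, and multiply them by $fg=g*f$. With this order, $y\mapsto f(y_{(-1)})y_{(0)}$ is a left action on comodules. For $f:\Hh\to T$ we put $\nabla f=f\circ m$, and note that $\nabla$ is multiplicative. The axioms for $\Rr$ in \cite{G1} are
\begin{equation}\label{EHex}
\Rr(xy,z)=\Rr(y,z_{(1)})\Rr(x,z_{(2)}),\qquad\Rr(x,yz)=\Rr(x_{(1)},y)\Rr(x_{(2)},z)
\end{equation}
and $\Rr*m^{\op}=m*\Rr$. They translate into
\begin{equation}\label{EQT}
(\nabla\tn\id)\Rr=\Rr_{13}\Rr_{23},\qquad(\id\tn\nabla)\Rr=\Rr_{13}\Rr_{12},\qquad\nabla^{\op}(f)\,\Rr=\Rr\,\nabla(f).
\end{equation}
To verify the last axiom, it is enough to let $f$ range over a family which separates the elements of $\Hh$.

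\subsection{From Crossed Skew Braces to Hopf Algebras}

Let $\ct X=(N,L,\partial)$ be a crossed module, and let $\Hh_0(\ct X)$ be the smash coproduct of $\Oo(L)$ and the group algebra $\Pl N$. Its elements are the joins $\bigvee_{a\in N}u_at_a$ with $u_a\in\Oo(L)$, and
$$(ut_a)(vt_b)=(u\wedge v)t_{a\star b},\qquad\Delta(ut_a)=\bigvee_b(u_{(1)}\wedge u_{b,a})t_a\tn u_{(2)}t_b .$$
Define functionals by $\ep_a(ut_b)=\delta_{a,b}\,\ep(u)$ and, for $l\in L$, by $l(ut_a)=l(u)$. The functionals $l$ multiply as in $L$, and
\begin{equation}\label{ECoalg}
\ep_a\ep_b=\delta_{a,b}\,\ep_a,\qquad\bigvee_a\ep_a=\ep,\qquad l\ep_a=\ep_{l(a)}l,\qquad(l\ep_a)(ut_b)=\delta_{a,b}\,l(u).
\end{equation}
The tensor products of the $l\ep_a$ separate the elements of each tensor power of $\Hh_0(\ct X)$, as one sees by taking $T=\Oo(L)^{\tn n}$. So these rules determine the coalgebra, while the product is determined by
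\begin{equation}\label{ENab0}
\nabla_0\,l=l\tn l,\qquad\nabla_0\,\ep_c=\bigvee_{a\star b=c}\ep_a\tn\ep_b .
\end{equation}

The invertible functional
\begin{equation}\label{ER0}
\Rr_0=\bigvee_b\partial(b)^{-1}\tn\ep_b
\end{equation}
is a co-quasitriangular structure. Indeed, the first equation of \eqref{EQT} is immediate, and the second says that $\partial$ is a homomorphism. The third, for $f=l$, says that $\partial$ is equivariant. For the functionals $f=\ep_c$ it says that $b\star\partial(b)^{-1}(a)=a\star b$, which is the other crossed module axiom.

Now suppose that $\ct X$ underlies a crossed skew brace $(B,L)$, and put
\begin{equation}\label{EF}
F=\bigvee_a\ep_a\tn\eta(a).
\end{equation}
This functional is normalised and invertible. It is a $2$-cocycle, since both $(\nabla_0\tn\id)(F)F_{12}$ and $(\id\tn\nabla_0)(F)F_{23}$ equal $\bigvee_{a,b}\ep_a\tn\eta(a)\ep_b\tn\eta(a\cdot b)$. We define $\Hh(B,L)$ to be the twist of $\Hh_0(\ct X)$ by $F$, so that $\nabla=F^{-1}\nabla_0(-)F$ and $\Rr=F_{21}^{-1}\Rr_0F$. Explicitly,
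\begin{gather}
\nabla\ep_c=\bigvee_{a\cdot b=c}\ep_a\tn\ep_b,\qquad\nabla l=\bigvee_al\ep_a\tn\eta(l(a))^{-1}\,l\,\eta(a),\label{ENab}\\
\Rr=\bigvee_{a,b}\eta(\lambda_a(b))^{-1}\,\partial(\lambda_a(b))^{-1}\,\ep_a\tn\eta(a)\,\ep_b .\label{ER}
\end{gather}

\begin{proposition}\label{PRem}
The remnant of $\Hh(B,L)$ is the skew brace $B$.
\end{proposition}
\begin{proof}
The remnant of $\Oo(L)$ is trivial, since its unit is its top element. So the quotient of $\Hh(B,L)$ by $\ep^{-1}(0)$ is $\Pl B$, and our two uses of the symbol $\ep_a$ agree. By \eqref{ENab} the group law is $\cdot$. If $r(a,b)=(c,d)$ in \eqref{Er}, then \eqref{ER} gives $\Rr(\ep_a\tn\ep_b)=(\ep_d\tn\ep_c)\Rr$. Hence $(\ep_c\tn\ep_d)\circ\Gamma=\Rr^{-1}(\ep_d\tn\ep_c)\Rr=\ep_a\tn\ep_b$, so $\Gamma$ induces $r$.
\end{proof}

\subsection{The Classification}

\begin{thm}\label{TMain}
The assignment $(B,L)\mapsto\Hh(B,L)$ is an equivalence from the category of crossed skew braces to the category of co-quasitriangular Hopf algebras in $\SL$ and Hopf algebra maps preserving $\Rr$. Under this equivalence, taking the remnant is the functor $(B,L)\mapsto B$.
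\end{thm}
\begin{proof}
Let $(\Hh,\Rr)$ be a co-quasitriangular Hopf algebra, with remnant group $(B,\cdot)$ and $K=\dn1=\Oo(L)$.

\textbf{\textit{Step 1.}} \emph{The lattice.} The maps $\ep_a*\id$ are orthogonal idempotents with join $\id$. So $\Hh=\bigoplus_a\Hh_a$, where $\Hh_a$ is the image of $\ep_a*\id$, and we have $\Hh_a\Hh_b\subseteq\Hh_{a\cdot b}$ and $\Delta(\Hh_a)\subseteq\Hh_a\tn\Hh$. The functional $\varphi$ of Lemma \ref{Lp} is non-zero, and $\varphi\le\ep_e$ because $\pi(x\wedge1)\subseteq\{e\}$. Hence $\varphi=\ep_e$. In particular $\ep_e$ is central and $\Hh_e=K$.

Let $t_a$ be the top of $\Hh_a$, so that $\pi(t_a)=\{a\}$. The antipode axiom at $t_a$ gives $1\le t_a\top$, and taking components in $\Hh_e$ gives $t_at_{a^{-1}}=1$. Thus the $t_a$ are invertible. It follows that $t_at_b=t_{a\cdot b}$, that conjugation by $t_a$ is an automorphism of $K$, and that $u\mapsto ut_a$ is an isomorphism $K\to\Hh_a$.

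\textbf{\textit{Step 2.}} \emph{The coproduct and the product.} Define a left $K$-linear map $\rho:\Hh\to K$ by $\rho(ut_a)=u$. Then $x\le\rho(x)\top$ for all $x$. So $s=(\rho\tn\rho)\Delta(t_a)$ satisfies
$$1\tn1=\Delta(t_a)\Delta(t_a^{-1})\le s\,(\top\tn\top),$$
and applying $\rho\tn\rho$ gives $s=1\tn1$. Hence $\rho$ is a coalgebra map. We extend each $l\in L$ to $\Hh$ as $l\circ\rho$, and these extensions multiply as in $L$.

The maps $\id*\ep_b$ are left $K$-linear orthogonal idempotents with join $\id$. They therefore send $t_a$ to $u_{b,a}t_a$, for elements $u_{b,a}\in K$ which for fixed $a$ are disjoint with join $1$. These elements define $l(a)$ for $l\in L$, and $\ep_b\,l\,\ep_a=l(u_{b,a})\,l\ep_a$. Consequently $kl\ep_a=\ep_{k(l(a))}kl\ep_a$, and evaluation at $t_a$ gives $(kl)(a)=k(l(a))$. The unit of $L$ clearly acts trivially. So $L$ acts on $B$, fixing $e$, and \eqref{ECoalg} holds. Putting $l_a(v)=l(t_avt_a^{-1})$, which defines an element $l_a\in L$, we get from Step 1
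\begin{equation}\label{EStep2}
\nabla l=\bigvee_al\ep_a\tn l_a,\qquad\nabla\ep_c=\bigvee_{a\cdot b=c}\ep_a\tn\ep_b .
\end{equation}

\textbf{\textit{Step 3.}} \emph{The form of $\Rr$.} For $u,v\in K$ put $\eta_a(v)=\Rr(t_a,v)$ and $\zeta_a(u)=\Rr(u,t_a)$. As $\Rr$ is normalised, $\Rr(-,v)$ and $\Rr(u,-)$ lie below $\ep$. Hence
$$\Rr(x,v)=\bigvee_a\ep_a(x)\eta_a(v),\qquad\Rr(u,x)=\bigvee_a\zeta_a(u)\ep_a(x).$$
Equations \eqref{EHex} now show that $\eta_a$ and $\zeta_a$ are points of $L$, and that $\eta_{a\cdot b}=\eta_a\eta_b$ and $\zeta_{a\cdot b}=\zeta_b\zeta_a$. They also give
$$\Rr(ut_a,vt_b)=\bigvee_c\zeta_c(u)\,\Rr\big(t_a,(v\wedge u_{c,b})t_b\big)=\zeta_{\eta_a(b)}(u)\,\eta_a(v)\,\Rr(t_a,t_b).$$
Since $\Rr$ is invertible, its product with $\ep_a\tn\ep_b$ is non-zero, which means that $\Rr(t_a,t_b)=1$. Therefore
\begin{equation}\label{EStep3}
\Rr=\Big(\bigvee_c\zeta_c\tn\ep_c\Big)F,\qquad\text{where }F=\bigvee_a\ep_a\tn\eta_a .
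\end{equation}

\textbf{\textit{Step 4.}} \emph{The crossed skew brace.} Multiply $\nabla^{\op}(l)\Rr=\Rr\nabla(l)$ on the right by $\ep_a\tn\ep_e$, and by $\ep_e\tn\ep_a$. By \eqref{EStep2} and \eqref{EStep3}, we obtain
$$l\ep_a\tn l\eta_a\ep_e=l\ep_a\tn\eta_{l(a)}l_a\ep_e,\qquad l_a\zeta_a\ep_e\tn l\ep_a=\zeta_{l(a)}l\ep_e\tn l\ep_a .$$
Hence $l\eta_a=\eta_{l(a)}l_a$ and $l_a\zeta_a=\zeta_{l(a)}l$. Define
$$a\star b=a\cdot\eta_a^{-1}(b),\qquad\partial(a)=(\eta_a\zeta_a)^{-1}.$$
The two equations together give $\partial(l(a))=l\partial(a)l^{-1}$. The first one shows that the multiplicative map $\nabla_0=F\nabla(-)F^{-1}$ is given by \eqref{ENab0}. Applying $\nabla_0$ to $l\ep_c=\ep_{l(c)}l$ yields $l(a\star b)=l(a)\star l(b)$.

Since $a\cdot b=a\star\eta_a(b)$, the associativity of $\cdot$ now reads
$$\big(a\star\eta_a(b)\big)\star\eta_{a\cdot b}(c)=a\star\big(\eta_a(b)\star\eta_{a\cdot b}(c)\big).$$
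So $\star$ is associative. It has unit $e$ and bijective left translations, so it is a group law, and $B$ is a skew brace in which $\lambda_a$ is the action of $\eta_a$.

The map $a\mapsto\zeta_a^{-1}=\partial(a)\eta_a$ is a homomorphism on $(B,\cdot)$. Thus
$$\partial(a\star\eta_a(b))=\partial(a)\,\eta_a\partial(b)\eta_a^{-1}=\partial(a)\,\partial(\eta_a(b)),$$
and $\partial$ is a homomorphism on $(B,\star)$. Finally, $\Rr_0=F_{21}\Rr F^{-1}$ is given by \eqref{ER0} and satisfies $\nabla_0^{\op}(\ep_c)\Rr_0=\Rr_0\nabla_0(\ep_c)$ for all $c$. As before, this says that $\partial(b)$ acts as conjugation by $b$. We have a crossed skew brace, and Steps 1--3 identify $(\Hh,\Rr)$ with $\Hh(B,L)$. If we start from an algebra of the form $\Hh(B,L)$, then \eqref{ENab} and \eqref{ER} show that this procedure returns the given data.

\textbf{\textit{Step 5.}} \emph{Morphisms.} A morphism $(\alpha,\beta)$ defines $f:\Hh(B,L)\to\Hh(B',L')$ by $f(ut_a)=\beta^*(u)t_{\alpha(a)}$, where $\beta^*$ is the frame map of $\beta$. We have $l\circ f=\beta(l)$ and $(l\ep_{a'})\circ f=\bigvee_{\alpha(a)=a'}\beta(l)\ep_a$. By \eqref{ECoalg}, the first condition in \eqref{EMor} says exactly that $f$ is a coalgebra map. The map $f$ preserves the untwisted products, and by the other two conditions it preserves $\Rr_0$ and $F$. So it is a morphism of co-quasitriangular Hopf algebras, and it determines $(\alpha,\beta)$.

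Conversely, let $f$ be any such morphism. It maps $K$ into $K'$, which gives $\beta$, and it induces a homomorphism $\alpha$ of remnant groups. We have $f(t_a)\le t_{\alpha(a)}$ and $f(t_a)^{-1}=f(t_{a^{-1}})\le t_{\alpha(a)}^{-1}$, so $f(t_a)=t_{\alpha(a)}$. Hence $f$ is given by the formula above, and the first condition in \eqref{EMor} holds. As $f$ preserves $\Rr$, we have $\eta=\beta\eta'\alpha$ and $\zeta=\beta\zeta'\alpha$, which give the other two. It follows that $\alpha(\lambda_a(b))=\lambda_{\alpha(a)}(\alpha(b))$, so $\alpha$ is a skew brace morphism.
\end{proof}

\subsection{Hopf Algebras with a Given Remnant}

A \emph{realisation} of a skew brace $B$ is a co-quasitriangular Hopf algebra in $\SL$ whose remnant is identified with $B$. Morphisms of realisations are required to induce the identity of $B$.

Three choices of $L$ are always available. The first is $\Aut(B,\star)$, with $\partial$ given by conjugation and $\eta=\lambda$. The second is the discrete group $P=\mathrm{Inn}(B,\star)\lambda(B)$, with the same maps. The third is the discrete group $C=(B,\star)\rtimes_\lambda(B,\cdot)$, which acts on its normal subgroup $(B,\star)$ by conjugation, with $\partial$ and $\eta$ the inclusions. The last choice corresponds to a known construction for matched pairs of groups; compare \cite{Ta}.

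\begin{corollary}\label{CFibre}
Let $B$ be a skew brace.
\begin{enumerate}[(I)]
\item Among the realisations of $B$, the algebra $\Hh(B,\Aut(B,\star))$ is initial and $\Hh(B,C)$ is terminal.
\item If $B$ is finite, then every realisation has at least $2^{|B||P|}$ elements, and up to isomorphism $\Hh(B,P)$ is the only one of this size.
\item $\Hh(B,L)$ is co-triangular, meaning $\Rr_{21}=\Rr^{-1}$, iff $\partial$ is trivial. Hence $B$ has a co-triangular realisation iff $(B,\star)$ is abelian.
\end{enumerate}
\end{corollary}
\begin{proof}
(I) Take $\alpha=\id$ in \eqref{EMor}. The only possible $\beta:L\to\Aut(B,\star)$ is the action, and the only possible $\beta:C\to L$ is $(a,b)\mapsto\partial(a)\eta(b)$. Both satisfy \eqref{EMor}.

(II) If $\Hh(B,L)$ is finite, then so is $\Oo(L)$. Then $L$ is a finite $T_0$ topological group, hence discrete, and $\Hh(B,L)$ has $2^{|B||L|}$ elements. The image of $L$ in $\Aut(B,\star)$ contains $P$. So $|L|\ge|P|$, and in the case of equality the action identifies $L$ with $P$ and determines $\partial$ and $\eta$.

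(III) The functional $\Rr_{21}\Rr$ is conjugate to $(\Rr_0)_{21}\Rr_0$. The latter is trivial if $\partial$ is, and its product with $\ep_e\tn\ep_b$ is $\partial(b)^{-1}\ep_e\tn\ep_b$, which gives the converse. A trivial $\partial$ forces $(B,\star)$ to be abelian, and in that case $\partial$ is trivial for $L=P$.
\end{proof}

\section{Co-quasitriangular Coquasi-Hopf Algebras}\label{SQuasi}

In this section, we drop associativity and recover the crossed module from the category of comodules.

\begin{thm}\label{TQuasi}
To each co-quasitriangular coquasi-Hopf algebra $\Hh$ in $\SL$ one can attach a crossed module $\ct X(\Hh)$, which up to isomorphism depends only on the twist class of $\Hh$, such that the following hold.
\begin{enumerate}[(I)]
\item The comodule categories of $\Hh$ and $\Hh_0(\ct X(\Hh))$ are equivalent as braided monoidal categories.
\item $\ct X(\Hh(B,L))$ is the crossed module underlying $(B,L)$. Hence twist classes of co-quasitriangular Hopf algebras correspond bijectively to isomorphism classes of crossed modules.
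\item If $\Hh$ is finite, then it is twist equivalent to $\Hh_0(\ct X(\Hh))$.
\end{enumerate}
\end{thm}

\subsection{Modules over the Localic Group}

Let $\ct C$ be the category of $\Hh$-comodules and $\Omega:\ct C\to\SL$ the forgetful functor. By Lemma \ref{LK}, both $\Phi$ and $\Rr$ are trivial on $K$, so $K$ is a commutative algebra in $\ct C$. Let $\ct D$ be the category of left $K$-modules in $\ct C$, each made a right module through the braiding $M\tn K\to K\tn M$. It is monoidal under $\bx=\tn_K$, with unit $\un=K$, and $K\tn-:\ct C\to\ct D$ is strong monoidal \cite{Pa}. We suppress the associators of $\ct D$.

Colimits and joins of morphisms in $\ct C$ and $\ct D$ are computed in $\SL$, and both tensor products preserve them in each variable. For a lattice $V$ and an object $M$, let $V\odot M$ be $V\tn M$ with the structure coming from $M$. This operation commutes with tensoring on either side. The kernel of a morphism $f$ is the subobject $f^{-1}(0)$. We call $f$ \emph{dense} if its kernel is zero. Dividing by the kernel factors any morphism as an epimorphism followed by a dense morphism.

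By Lemma \ref{Lp}, the functionals $\varphi,\varphi'$ act on comodules as natural complementary endomorphisms, again denoted $p,p'$. The last formula of that lemma gives $p_{K\tn M}=K\tn p_M$, and hence the same for $p'$. So $p$ and $p'$ are also natural endomorphisms in $\ct D$.

Call an object of $\ct D$ \emph{trivial} if $p'=0$ on it. Its coaction then lands in $K$, so it is a Hopf module over $K$. By the fundamental theorem, $V\mapsto V\odot\un$ is an equivalence from $\SL$ onto the trivial objects. If $M\to M'$ is dense and $M'$ is trivial, then so is $M$. For any $M$, let $\int:M\to\un$ be the projection onto $p(M)=V\odot\un$ followed by $\nu\odot\un$. Then $\int d=\id$ for every non-zero $d:\un\to M$.

We have not assumed that there are enough dualizable comodules, and the next lemma takes their place. Put $U=K\tn\Hh$. For $c:\un\to U\bx U$ and $M\in\ct D$, let $M_c$ be the kernel of
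$$(U\bx p'_{U\bx M})(c\bx M):M\to U\bx U\bx M .$$

\begin{lemma}\label{LRigid}
Every element of an object $M$ of $\ct D$ is a join of elements of the subobjects $M_c$ with $c\neq0$.
\end{lemma}
\begin{proof}
For a comodule $Q$, define $\tau:Q\to\Hh\tn(\Hh\tn Q)$ by $\tau(y)=y_{(-2)}\tn(S(y_{(-1)})\tn y_{(0)})$. By \eqref{EP1}, each $S(y_{(-1)})\tn y_{(0)}$ is coinvariant. So $\tau$ is colinear and $(\Hh\tn p')\tau=0$. The map $\kappa=\nu pm:\Hh\tn\Hh\to\two$ is colinear by \eqref{EInt}. The associator followed by $m\tn Q$ sends $\tau(y)$ to
$$\Phi\big(y_{(-4)},S(y_{(-2)})_{(1)},y_{(-1)}\big)\ y_{(-3)}S(y_{(-2)})_{(2)}\tn y_{(0)}=1\tn y,$$
by \eqref{EP2} and \eqref{EP3}. Applying $K\tn-$, we obtain for $M=K\tn Q$ morphisms $\tau:M\to U\bx U\bx M$ and $\kappa:U\bx U\to\un$ with
$$(U\bx p')\tau=0,\qquad(\kappa\bx M)\tau=\id .$$
Both equations survive when $\tau$ is replaced by $(p\bx M)\tau\le\tau$, because $\kappa p=\kappa$. So we may assume that $\tau$ takes values in $p(U\bx U)\bx M=\Hom(\un,U\bx U)\odot M$. Then $\tau(x)$ is a join of rectangles $c\tn y$ with $c\ne0$, and the first equation gives $y\in M_c$. Since $\kappa\bx M$ sends $c\tn y$ to $y$ or to $0$, the second equation proves the claim for $M=K\tn Q$. Every object is a quotient of one of this form, and a morphism $M\to M'$ maps $M_c$ into $M'_c$.
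\end{proof}

The braiding makes the identity functor a monoidal equivalence between $\ct C$ and its reverse. So $\tau$ and $\kappa$ have mirror images in $\ct C$, and hence in $\ct D$. Lemma \ref{LRigid} and its consequences therefore also hold with the order of $\bx$ reversed.

\begin{lemma}\label{LDense}
The following hold in $\ct D$.
\begin{enumerate}[(I)]
\item If $i:Z\to M$ is non-zero, then $(U\bx i)d\ne0$ for some $d:\un\to U\bx Z$. The product of two non-zero objects is non-zero.
\item If $d:\un\to M\bx M'$ is non-zero, then so is $d^\flat=(\int\bx M')(U\bx d):U\to M'$.
\item If $g$ is dense, then so are $M\bx g$ and $g\bx M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\top$ be the largest morphism $\un\to U\bx U$, and put
$$z_M=(\textstyle\int\bx M)(U\bx p_{U\bx M})(\top\bx M):M\to M .$$
Then $z_M\le\id$, and $z_M$ fixes the elements of $M_c$ for every $c\ne0$. By Lemma \ref{LRigid}, $z_M=\id$.

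(I) Since $i=iz_Z$, we have $(U\bx i)p\ne0$. As $p(U\bx Z)$ has the form $V\odot\un$, the required $d$ exists. In particular, $\un$ is a retract of $U\bx Z$ if $Z\neq0$, so any $M$ is a retract of $U\bx Z\bx M$.

(II) The maps $\nu\odot M'$ are dense. So $d^\flat=0$ implies $(p\bx M')(U\bx d)=0$, and then $d=(z_M\bx M')d=0$.

(III) Let $M'$ be the source of $g$, and suppose that $M\bx g$ has a non-zero kernel. By (I), there is a non-zero $d:\un\to(U\bx M)\bx M'$ which is killed by $U\bx M\bx g$. Then $gd^\flat=0$, so $d^\flat=0$, contradicting (II). The mirror argument applies to $g\bx M$.
\end{proof}

\begin{lemma}\label{LInv}
If $c\ne0$ and $X=M_c\neq0$, then $X\cong V\odot I$ for a lattice $V$ and an invertible object $I$ of $\ct D$.
\end{lemma}
\begin{proof}
\textbf{\textit{Claim 1.}} There is a non-zero $Y$ such that $Y\bx X$ is trivial.

By Lemma \ref{LDense}(III) we have $(U\bx p')(c\bx X)=0$, and therefore $p'(c^\flat\bx X)=0$. Factor $c^\flat=gq$, with $q:U\to Y$ an epimorphism and $g$ dense. Then $Y\ne0$ by Lemma \ref{LDense}(II). By naturality, $(g\bx X)\,p'_{Y\bx X}\,(q\bx X)=0$. The left factor is dense and the right one is an epimorphism, so $p'_{Y\bx X}=0$.

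\textbf{\textit{Claim 2.}} We may assume that $X\bx Y$ is trivial as well.

By Lemmas \ref{LRigid} and \ref{LDense}(III), we may replace $Y$ by a non-zero subobject $Y_{c'}$ with $c'\neq0$. Claim 1 then gives a non-zero $Z$ such that $Z\bx Y$ is trivial. Write $Z\bx Y=V_1\odot\un$ and $Y\bx X=V_2\odot\un$, where $V_1\ne0$ by Lemma \ref{LDense}(I). Then $X$ is a retract of $V_1\odot X\cong Z\bx Y\bx X\cong V_2\odot Z$. So $X\bx Y$ is a retract of the trivial object $V_2\odot(Z\bx Y)$.

\textbf{\textit{Claim 3.}} The objects $X$ and $Y$ have mutually inverse retracts.

The largest endomorphism of $X$ lies above $\id$, so it is idempotent. Let $I$ be its image, and define $J$ from $Y$ in the same way. These retracts are non-zero, and the largest endomorphism of each is the identity. Both $I\bx J$ and $J\bx I$ are trivial and non-zero. Write $I\bx J=W\odot\un$. Then $\int\bx I=\nu\odot I$ is the largest morphism from $I\bx J\bx I=W\odot I$ to $I$. The same is true of $I\bx\int$, so $\int\bx I=I\bx\int$. Likewise $\int\bx J=J\bx\int$. Hence, as morphisms $I\bx J\bx I\bx J\to I\bx J$,
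$$\textstyle\int\bx I\bx J\ =\ I\bx\int\bx J\ =\ I\bx J\bx\int .$$
Composing with $w\bx w'$, for non-zero $w,w':\un\to I\bx J$, gives $w'=w$. So $W=\two$ and $I\bx J\cong\un$. By symmetry, $J\bx I\cong\un$.

Finally, $J\bx X$ is a retract of $Y\bx X$, so it has the form $V\odot\un$. Hence $X\cong I\bx J\bx X\cong V\odot I$.
\end{proof}

\begin{proposition}\label{PGraded}
The isomorphism classes of invertible objects of $\ct D$ form a group $N$, and $\ct D$ is monoidally equivalent to the category of $N$-graded lattices. Up to monoidal isomorphism, there is exactly one strong monoidal functor $\Sigma:\ct D\to\SL$ which preserves $\oplus$ and $\odot$, namely the one which forgets the grading.
\end{proposition}
\begin{proof}
A lattice $V$ with exactly two endomorphisms is $\two$, since $v\mapsto\nu(v)\top$ must be the identity. An invertible object $I$ has exactly two endomorphisms, as $\un$ does. So either $p_I=0$, or $I$ is trivial and $I\cong\un$.

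Choose a representative $I_n$ of each class $n$. Let $p_n$ be the natural idempotent $I_n\bx p$ on $M\cong I_n\bx(I_n^{-1}\bx M)$. Its image is $\Hom(I_n,M)\odot I_n$. On $V\odot I_k$ it is the identity if $k=n$ and zero otherwise. So the $p_n$ are orthogonal. By Lemma \ref{LDense}(I) they are all non-zero on $U$, so $N$ is a set. By Lemmas \ref{LRigid} and \ref{LInv} their join is the identity. Hence $M\cong\bigoplus_n\Hom(I_n,M)\odot I_n$, naturally in $M$.

There is only one isomorphism $I_k\bx I_n\to I_{kn}$. So these isomorphisms are compatible with the associators, and the equivalence is monoidal. A strong monoidal functor to $\SL$ sends each $I_n$ to an invertible lattice, which is uniquely isomorphic to $\two$. This gives the last statement.
\end{proof}

\subsection{Recovering the Crossed Module}

\begin{proof}[Proof of Theorem \ref{TQuasi}]
Consider the strong monoidal functor $\Omega'=\Sigma(K\tn-):\ct C\to\SL$. Its right adjoint is $V\mapsto V\odot A$, where $A=\bigoplus_nI_n$ is regarded as a comodule. If $K\tn M=\bigoplus_nV_n\odot I_n$, then the unit of the adjunction is the composite
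$$M\longrightarrow K\tn M=\bigoplus_nV_n\odot I_n\longrightarrow\bigoplus_{n,k}V_n\odot I_k .$$
It has a natural retraction: project onto the terms with $k=n$ and apply $\nu\tn M$, which is colinear by \eqref{EInt}. A left adjoint whose unit has a natural retraction, defined on a category in which idempotents split, is comonadic \cite{Me}. Since the adjunction is compatible with $\odot$, the lattice $\Hh'=\Omega'(A)$ is a coalgebra, and $\Omega'$ identifies $\ct C$ with the category of $\Hh'$-comodules. By reconstruction, $\Hh'$ is a co-quasitriangular bialgebra and the identification is braided monoidal.

The map $\ep\tn\id:\Omega'(A)\tn\Omega'(M)\to\Omega'(M)$ is adjoint to the composite
\begin{equation}\label{EProj}
A\tn M\cong A\bx(K\tn M)\cong\bigoplus_{k,n}V_n\odot I_{kn}\longrightarrow\Omega'(M)\odot A .
\end{equation}
This is invertible, because $N$ is a group. For $M=A$ it is the endomorphism $x\tn y\mapsto xy_{(1)}\tn y_{(2)}$ of $\Hh'\tn\Hh'$, so $\Hh'$ is a Hopf algebra. By Theorem \ref{TMain}, $\Hh'\cong\Hh(B',L')$ for a crossed skew brace which is unique up to isomorphism. We define $\ct X(\Hh)$ to be its crossed module. As $\Hh'$ is a twist of $\Hh_0(\ct X(\Hh))$, this proves (I).

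A twist of $\Hh$ is trivial on $K\tn K$ by Lemma \ref{LK}. So the corresponding braided equivalence preserves the algebra $K$. It therefore preserves $\ct D$ and, by Proposition \ref{PGraded}, also $\Omega'$ and $\Hh'$. Thus $\ct X(\Hh)$ depends only on the twist class.

(II) By twist invariance we may take $\Hh=\Hh_0(\ct X)$. Here $\Rr_0(x,u)=\ep(x)\ep(u)$ for $u\in K$, so the braiding $M\tn K\to K\tn M$ is the flip. Hence $\bx$ is the ordinary tensor product over the commutative algebra $K$, and base change along $\ep:K\to\two$ is a strong monoidal functor $\ct D\to\SL$. By Proposition \ref{PGraded} it is $\Sigma$. So $\Omega'\cong\Omega$ as monoidal functors, and $\Hh'\cong\Hh$. The bijection now follows from Theorem \ref{TMain}.

(III) It suffices to show that $\Omega\cong\Omega'$ as plain functors. Comparing right adjoints, we need an isomorphism $\Hh\cong A$ in $\ct C$. The object $U$ is finite and contains each $I_n$ as a retract, so $N$, $A$ and $\Hh'$ are finite. Hence $B'$ and $L'$ are finite, and by \eqref{ECoalg} we may view $\ct C$ as the category of functors from the finite action groupoid of $L'$ on $B'$ to $\SL$. The functor $\Hh$ has finite values. The values of $A$, which is the regular $\Hh'$-comodule, are finite power sets.

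By \eqref{EProj}, $\Omega(A)\tn\Omega(M)\cong\Omega(A)\tn\Omega'(M)$ naturally in $M$. Applying $\Hom(-,\two)$ and the Yoneda lemma gives
\begin{equation}\label{ECancel}
W\odot\Hh\cong W\odot A,\qquad W=\Hom(\Omega(A),\two)\neq0 .
\end{equation}

It remains to cancel $W$. The join-irreducible elements of a tensor product of finite lattices are the rectangles $a\tn b$ with join-irreducible sides. Indeed, these generate, and removing $(a,b)$ from the bi-ideal of such a rectangle leaves a bi-ideal. Suppose that $V$ is finite and $W\tn V\cong W\tn\two^k$. Then $V$ has $k$ join-irreducible elements, so there is a surjection $\two^k\to V$. After tensoring with $W$ it is a surjection between finite sets of equal size, hence bijective. As $\two$ is a retract of $W$, it was bijective already.

Thus the values of $\Hh$ are power sets too, and $\Hh$ and $A$ come from actions of the groupoid on finite sets. Take join-irreducible elements in \eqref{ECancel}. We find that $j$ copies of the first action are isomorphic to $j$ copies of the second, where $j\geq1$ is the number of join-irreducible elements of $W$. Counting the orbits of each type gives $\Hh\cong A$.
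\end{proof}

Finiteness cannot be removed from (III), even for co-triangular structures on power sets.

\begin{ex}\label{ECounter}
Let the discrete group $L=\mathbb Q^\times$ act on $N=(\mathbb Q,+)$, with $\partial$ trivial. A comodule over the Hopf algebra $\Hh_0$ of this crossed module is an $L$-equivariant family of lattices $(M_a)_{a\in\mathbb Q}$. It is determined by the $L$-lattice $M_0$ and the lattice $M_1$. As lattices,
\begin{align*}
(M\tn M')_0&=(M_0\tn M'_0)\oplus\big(\Pl{\mathbb Q^\times}\tn M_1\tn M'_1\big),\\
(M\tn M')_1&=(M_0\tn M'_1)\oplus(M_1\tn M'_0)\oplus\big(\Pl{\mathbb Q\setminus\{0,1\}}\tn M_1\tn M'_1\big).
\end{align*}
Let $Y$ be an uncountable set and put $\Omega_Y(M)=M_0\oplus(\Pl Y\tn M_1)$. This functor identifies the category with the comodules over the coalgebra $\Hh_Y=\Oo(L)\oplus\Pl{Y\times Y}$, where the second summand has atoms $c_{ij}$ with $\Delta(c_{ij})=\bigvee_kc_{ik}\tn c_{kj}$. A bijection
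$$Y\times Y\cong\mathbb Q^\times\sqcup\big(Y\times(\mathbb Q\setminus\{0,1\})\big)$$
gives a natural isomorphism $\Omega_Y(M)\tn\Omega_Y(M')\cong\Omega_Y(M\tn M')$, which is the obvious one if $M_1=0$ or $M'_1=0$. So $\Hh_Y$ is a co-triangular coquasi-bialgebra containing the Hopf algebra $\Oo(L)$.

The object $E$ with $E_0=0$ and $E_1=\two$ is self-dual, and its coaction is $v_i\mapsto\bigvee_jc_{ij}\tn v_j$. Let $(a_{ik})$ and $(b_{hj})$ be the Boolean matrices of its evaluation and coevaluation. With joins over repeated indices, their colinearity means that $b_{hj}c_{hh'}c_{jj'}=b_{h'j'}1$ and $c_{ii'}c_{kk'}a_{i'k'}=a_{ik}1$. Extend the antipode of $\Oo(L)$ by $S(c_{ij})=a_{ik}b_{hj}c_{hk}$. The two colinearity equations give \eqref{EP1} and \eqref{EP2} at $c_{ij}$, and \eqref{EP3} is the zig-zag identity for $E$. So $\Hh_Y$ is a coquasi-Hopf algebra.

A twist changes neither the coalgebra nor the unit. In a Hopf algebra, the $\ep_a$ are the minimal non-zero functionals below $\ep$, and the image of each $\ep_a*\id$ is isomorphic to $\dn1$, by Step 1 of Theorem \ref{TMain}. In $\Hh_Y$, the functional which detects $c_{ii}$ is minimal below $\ep$ and the corresponding image is $\Pl Y$, whereas $\dn1=\Pl{\mathbb Q^\times}$. Hence $\Hh_Y$ is not a twist of a Hopf algebra.
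\end{ex}

\section{The FRT Hopf Algebras}

In this section, we compute the two Hopf algebras of \cite[Section 5]{G1}. These are $H_\omega$, attached to a non-degenerate solution $r(x,y)=(\sigma_x(y),\gamma_y(x))$ on a set $X$, and $H_{\omega_m}$, attached to a skew brace $B$.

Each is the coend of a monoidal functor to $\SL$. So a morphism from it to a co-quasitriangular Hopf algebra $\Hh$ is a braided monoidal lift of that functor to $\Hh$-comodules. Such a lift is determined by the generating object, since the dual of a comodule has exactly one coaction making the duality maps colinear. Thus morphisms $H_\omega\to\Hh$ correspond to $\Hh$-comodule structures on $\Pl X$ whose braiding is $r$. Morphisms $H_{\omega_m}\to\Hh$ correspond to comodule structures on $\Pl B$ whose braiding is \eqref{Er} and for which the product $\cdot$ and its unit are colinear.

The \emph{derived rack} of $(X,r)$ is $X$ with the operation $x\tl z=\sigma_z\gamma_{\sigma_x^{-1}(z)}(x)$. We need the following facts from \cite{LYZ3} and, in mirrored form, \cite[Theorems 2.2--2.5]{So}.
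\begin{enumerate}[(A)]
\item The maps $\sigma_z$ and $-\tl z$ are automorphisms of $(X,\tl)$.
\item The group $G(X,r)=\langle X\mid x\cdot y=\sigma_x(y)\cdot\gamma_y(x)\rangle$ is a skew brace with $\lambda_x(y)=\sigma_x(y)$ on generators, and its additive group is $\langle X\mid x\star z=z\star(x\tl z)\rangle$.
\item Every morphism of solutions from $X$ to a skew brace extends uniquely to a skew brace morphism on $G(X,r)$.
\end{enumerate}
By (B), the localic group $\Aut(X,\tl)$ acts on the additive group of $G(X,r)$. The assignments $\partial(z)=(-\tl z)^{-1}$ and $\eta(z)=\sigma_z$ respect the two presentations, by (A) and the YBE. The remaining axioms hold on generators, so $(G(X,r),\Aut(X,\tl))$ is a crossed skew brace.

\begin{thm}\label{TFRT}
As co-quasitriangular Hopf algebras,
$$H_\omega\cong\Hh\big(G(X,r),\Aut(X,\tl)\big),\qquad H_{\omega_m}\cong\Hh\big(B,\Aut(B,\star)\big).$$
In particular, $H_{\omega_m}$ is the initial realisation of $B$.
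\end{thm}
\begin{proof}
By Theorem \ref{TMain}, it is enough to check the universal properties against algebras $\Hh=\Hh(B',L)$.

Given a coaction on $\Pl X$, the $\ep_a$ act as orthogonal idempotents with join $\id$, so they define a map $\deg:X\to B'$. Each $l\in L(T)$ acts by a matrix $(a_{xy})$ over $T$ with an inverse $(b_{yx})$. We have $a_{xy}=a_{xy}\wedge\bigvee_{z}(b_{yz}\wedge a_{zy})=a_{xy}\wedge b_{yx}$, and by symmetry $a_{xy}=b_{yx}$. So the rows and columns are partitions of $\top$, that is, $l$ acts by a permutation. By \eqref{ECoalg} we obtain an action of $L$ on $X$ for which $\deg$ is equivariant. Conversely, any such pair comes from exactly one coaction, namely $x\mapsto\bigvee_yu_{y,x}t_{\deg x}\tn y$.

By \eqref{ER}, the braiding of this comodule is
$$(x,y)\longmapsto\big(z,\ \eta'(\deg z)^{-1}\partial'(\deg z)^{-1}(x)\big),\qquad z=\eta'(\deg x)(y).$$
It equals $r$ iff, for all $z$, the point $\eta'(\deg z)$ acts as $\sigma_z$ and $\partial'(\deg z)^{-1}$ acts as $-\tl z$. Suppose that this holds. The equivariance of $\partial'$ shows that $L$ preserves $\tl$, which gives $\beta:L\to\Aut(X,\tl)$. Comparison with \eqref{Er} shows that $\deg$ is a morphism of solutions, so it extends to $\alpha:G(X,r)\to B'$ by (C). Conditions \eqref{EMor} hold on generators, hence everywhere. Conversely, every morphism $(\alpha,\beta)$ restricts to such a comodule structure. These constructions are mutually inverse and natural in $(B',L)$, which proves the first isomorphism.

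Now take $X=B$, so that $\sigma=\lambda$ and $x\tl z=z^\star\star x\star z$. By \eqref{ENab}, the product of $B$ is colinear iff $\deg$ is multiplicative and
$$l(x\cdot y)=l(x)\cdot\lambda_{l(x)}^{-1}\,l\,\lambda_x(y)\qquad(l\in L).$$
This equation says that $l(x\star\lambda_x(y))=l(x)\star l(\lambda_x(y))$, that is, $L$ acts by automorphisms of $(B,\star)$. The unit is then colinear automatically, and $\deg$ preserves $\lambda$, hence $\star$. So the comodule structures in question are exactly the morphisms $(B,\Aut(B,\star))\to(B',L)$.
\end{proof}

\begin{rmk}
For finite $X$, the lattice $H_\omega$ is therefore the power set of $\Aut(X,\tl)\times G(X,r)$. This corrects the statement in \cite[Section 5.1]{G1} that $H_\omega$ has no minimal non-zero elements. The chain displayed there stabilises, because elements below $1$ are idempotent by Lemma \ref{LK}.
\end{rmk}

\end{document}
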